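\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\codim}{codim}

\title{The order of superconvergence in Wiener chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

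\begin{abstract}
Herry, Malicet and Poly proved that, on a fixed Wiener chaos, densities become arbitrarily smooth along normal convergence. We determine the order of this regularization. If $F$ lies in the chaos of degree $m$ and has variance $1$ and fourth cumulant $\kappa$, then its characteristic function is bounded by $(1+\kappa t^2)^{-c_m/\kappa}$, with $c_m=4^{-m-1}$. The density therefore has a number of derivatives of order $1/\kappa$, and this order is optimal in every degree. The bound survives the addition of any polynomial of lower degree, and it yields superconvergence on chaoses of growing degree.

We then drop asymptotic normality. For any bounded sequence in a fixed chaos, the exponent of Fourier decay, taken uniformly over the terms of lower degree, is bounded above and below linearly in the \emph{strength} of the sequence, that is, the number of products needed to approximate its kernels. This gives a necessary and sufficient condition for uniform regularization, and superconvergence to non-Gaussian limits.
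\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary of the results}

The law of a Gaussian polynomial can be very irregular, but closeness to the normal law forces smoothness. The chi-squared laws suggest how much smoothness to expect. If the $N_i$ are independent standard Gaussian variables, then $(2n)^{-1/2}\sum_{i\le n}(N_i^2-1)$ has fourth cumulant $12/n$, and its density has about $n/2$ derivatives. Here the regularity is inversely proportional to the fourth cumulant.

A chaos of degree at least $3$ cannot be diagonalized, so convolution no longer explains regularity. Herry, Malicet \& Poly \cite{HMP} nevertheless proved that, for every $m$ and $q$, an element of the $m$-th chaos whose law is close enough to $\mathcal N(0,1)$ has a density with $q$ bounded derivatives. Normal convergence thus implies \emph{superconvergence}: uniform convergence of the densities and of each of their derivatives. Their theorem does not say how close is close enough. They raise the questions of explicit constants and of degrees tending to infinity.

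We show that the chi-squared behaviour is the rule in every degree. Write $\W_m$ for the $m$-th Wiener chaos, $\W_{\le m}$ for the sum of the chaoses of degree at most $m$, and $\mathscr C^q$ for the functions whose derivatives of order at most $q$ are continuous and bounded. Throughout, $m\ge2$ and
\[
c_m:=4^{-m-1}.
\]

\begin{theorem}\label{th:fourier}
Let $F\in\W_m$ with $\E F^2=1$, and let $\kappa:=\E F^4-3$. For every $R\in\W_{\le m-1}$,
\begin{equation}\label{eq:main}
\bigl|\E\,\e^{\ii t(F+R)}\bigr|\le(1+\kappa t^2)^{-c_m/\kappa},\qquad t\in\R .
\end{equation}
In particular, if $q\in\N$ and $\kappa\le 2c_m/(q+2)$, then $F+R$ has a density in $\mathscr C^q$, with norm bounded in terms of $m$ and $q$ only.
\end{theorem}

Recall that $\kappa>0$ always. No bound on $R$ is needed. The same holds for the negative moments of $\Gamma[G]:=\|\D G\|^2$, where $\D$ is the Malliavin derivative.

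\begin{theorem}\label{th:moments}
With $F$, $\kappa$ and $R$ as above, for every integer $q$ with $1\le q\le c_m/(2\kappa)$,
\[
\E\bigl[(\Gamma[F+R]/m)^{-q}\bigr]\le c_m^{-q}.
\]
\end{theorem}

The order $1/\kappa$ in Theorem \ref{th:fourier} cannot be improved in any degree.

\begin{proposition}\label{pr:sharp}
For all $m\ge2$ and $n\ge1$, there is $F\in\W_m$ with $\E F^2=1$ and $6/n\le\kappa\le9/n$, such that $\E\,\e^{\ii tF}\ge(1+t^2/n)^{-n/2}$ for all $t$. Its density is not in $\mathscr C^n$.
\end{proposition}

Asymptotic normality is not the real cause of regularization. Our second main result, Theorem \ref{th:strength} below, identifies the cause. A bounded sequence in $\W_m$ regularizes uniformly over all perturbations of lower degree if and only if no subsequence of its kernels is asymptotic to a finite sum of products of bounded kernels.

\subsection{Compendium of related results}

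\subsubsection{Densities near the normal law}
The following works are the closest to Theorems \ref{th:fourier} and \ref{th:moments}.
\begin{itemize}
\item Poly \cite{Poly} proved regularization on the second chaos, where diagonalization is available, and obtained a partial result on the third.
\item Herry, Malicet \& Poly \cite{HMP} treated all degrees, by an induction involving the spectrum of a compressed Malliavin Hessian. They allow terms of lower degree that are bounded in $L^2$. On a fixed chaos, convergence in law implies convergence of moments, so Theorems \ref{th:fourier} and \ref{th:moments} contain Theorems 1--3 of \cite{HMP}. Our proofs do not use these results.
\item Ebina, Nourdin \& Peccati \cite{ENP} found the optimal rate of convergence of the densities in each fixed Sobolev norm, and Chen, Chen \& Liu \cite{CCL} did so for vectors. These rates hold beyond an unspecified index of the sequence. We address the complementary question of how many derivatives exist for a given $\kappa$.
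\end{itemize}

\subsubsection{Away from the normal law}
For an arbitrary Gaussian polynomial of degree $m$, the small ball exponent $1/m$ of Carbery \& Wright \cite{CW} is the best possible. Moldavskaya \cite{Mol} recently proved Malliavin non-degeneracy and smoothness for Hermite processes of every order. The possible limits in law of Gaussian polynomials are described by Herry, Malicet \& Poly \cite{HMP2} and by Jones \cite{Jones}. In \cite{Jones}, the asymptotically normal sequences appear as those orthogonal to all products of bounded sequences of lower degree. Theorem \ref{th:strength} asks only that the sequence not be a finite sum of such products.

\subsubsection{Strength and exponential sums}
The principle that exponential sums are small unless the leading form of the phase is a short sum of products goes back to Birch \cite{Birch} and Schmidt \cite{Schmidt}. For a single tensor in finite dimension, linear comparisons between the number of products and the geometric rank of \cite{KMZ} are proved in \cite{AKZ,CM,BL,CY}. Theorem \ref{th:strength} is a Gaussian counterpart. The additional difficulty is that all estimates must be independent of the dimension and stable under small Hilbert--Schmidt perturbations.

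\subsection{Detailed review of the results}

\subsubsection{Regularization without asymptotic normality}
Let $\mathfrak H$ be the separable Hilbert space of the underlying Gaussian field. Every $F\in\W_m$ is a multiple integral $I_m(f)/\sqrt{m!}$ of a symmetric tensor $f\in\mathfrak H^{\odot m}$ with $\|f\|^2=\E F^2$. We call $f$ the \emph{kernel} of $F$, and write $g\odot h$ for the symmetrization of $g\otimes h$.

\begin{definition}
The \emph{strength} of a bounded sequence $(f_n)\subset\mathfrak H^{\odot m}$ is the least $K\in\N$ such that, along some subsequence,
\begin{equation}\label{eq:strength}
\Bigl\|f_n-\sum_{i=1}^K g_{i,n}\odot h_{i,n}\Bigr\|\to0,
\end{equation}
where $g_{i,n}$ and $h_{i,n}$ are symmetric tensors, bounded uniformly in $n$, whose orders are positive and add up to $m$. If there is no such $K$, the strength is infinite.
\end{definition}

\begin{theorem}\label{th:strength}
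Let $(F_n)\subset\W_m$ be bounded in $L^2$, with kernels of strength $K\in\N\cup\{\infty\}$. Set
\begin{align*}
\theta_*&:=\sup\Bigl\{\theta\ge0:\ \limsup_{n\to\infty}\ \sup_{R\in\W_{\le m-1}}\ \sup_{t\in\R}|t|^\theta\bigl|\E\,\e^{\ii t(F_n+R)}\bigr|<\infty\Bigr\},\\
q_*&:=\sup\Bigl\{q\ge0:\ \limsup_{n\to\infty}\ \sup_{R\in\W_{\le m-1}}\E\bigl[\Gamma[F_n+R]^{-q}\bigr]<\infty\Bigr\}.
\end{align*}
Then both $\theta_*$ and $q_*$ lie between $2^{-m}\lfloor K/(m2^{m+1})\rfloor$ and $K$. In particular, each of them is infinite if and only if $K$ is.
\end{theorem}

Fourier inversion and dominated convergence give the following consequence.

\begin{corollary}\label{cor:super}
Suppose that $K=\infty$, and that $F_n+R_n$ converges in law for some $R_n\in\W_{\le m-1}$. Then the limit has a smooth density. For every $q$, the density of $F_n+R_n$ is eventually in $\mathscr C^q$ and converges to it in $\mathscr C^q$.
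\end{corollary}

We make three comments.
\begin{enumerate}
\item[(a)] If $F_n\to\mathcal N(0,1)$ in law, then $\theta_*=\infty$ by Theorem \ref{th:fourier}, so the strength is infinite.
\item[(b)] If $f_n\to f$ weakly and $f$ is not a finite sum of products $g\odot h$ of tensors of positive order, then the strength is infinite. Indeed, in \eqref{eq:strength} we may assume that the factors converge weakly, and then so do their products. Taking a constant sequence, an element of $\W_{\le m}$ whose top kernel is not such a finite sum has a smooth density.
\item[(c)] Necessity refers to estimates that are uniform in $R$. A particular sequence $(F_n+R_n)$ can be smooth when $K<\infty$, for instance if $R_n$ is an independent Gaussian variable.
\end{enumerate}

\subsubsection{Random vectors}
Since Theorem \ref{th:moments} allows arbitrary terms of lower degree, it also gives a quantitative form of the multivariate theorem of \cite{HMP}. Write $\Gamma(\vec F):=(\langle\D F_i,\D F_j\rangle)_{ij}$.

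\begin{theorem}\label{th:vector}
Let $\vec F=(F_1,\dots,F_d)$ have identity covariance, with $F_i\in\W_{m_i}$ and $1\le m_i\le m$. Let $\kappa$ be the largest fourth cumulant of a linear combination, of variance $1$, of coordinates having the same degree. If $q\ge1$ is an integer and $\kappa\le c_m/((6m+2)dq)$, then
\[
\E\bigl[\det\Gamma(\vec F)^{-q}\bigr]\le C_{m,d,q}.
\]
\end{theorem}

\subsubsection{What is not proved}
The dependence on $\kappa$ in Theorem \ref{th:fourier}, and on $K$ in Theorem \ref{th:strength}, is of optimal order. We make no such claim for the dependence on $m$. In particular, we do not know whether \eqref{eq:main} holds with an absolute constant in place of $c_m$. The bounds behind the finite upper limits in Theorem \ref{th:strength} come from compactness and are not explicit.

\subsection{Scheme of the proofs}

\subsubsection*{Decoupling}
Weyl differencing removes $R$ and replaces $F$ by the multilinear form $f(g_1,\dots,g_m)$ in independent Gaussian vectors. The characteristic function of this form is the Laplace transform of $V:=\|f(g_1,\dots,g_{m-1},\cdot)\|^2$.

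\subsubsection*{A differential inequality}
Under the Gaussian measure tilted by $\e^{-sV/2}$, each $g_j$ is conditionally a centred Gaussian vector with covariance at most the identity. So the tilt can only lower the mean of a separately convex function. Revealing the $g_j$ one at a time then bounds the logarithmic derivative of the Laplace transform, for all $s$, by fourth moments alone. This proves Theorems \ref{th:fourier} and \ref{th:moments}.

\subsubsection*{Compression}
For Theorem \ref{th:strength}, we evaluate $f_n$ on a fixed number of Gaussian directions, a device used for the Hessian in \cite{HMP}, and take a limit in law. If the limit has small geometric rank, it satisfies a local identity whose $m$-th derivative is a decomposition \eqref{eq:strength}. Otherwise the compressed forms have fast Fourier decay with high probability, and hypercontractivity transfers this decay to $f_n$.

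\section{Applications}

Since $p\mapsto(1+x/p)^{-p}$ is decreasing for $x>0$,
\begin{equation}\label{eq:mono}
(1+\kappa t^2)^{-c_m/\kappa}\le(1+c_mt^2/p)^{-p},\qquad 0<p\le c_m/\kappa .
\end{equation}

\subsection{Explicit small ball estimates}
Take $p=1$ in \eqref{eq:mono} and invert the Fourier transform. If $\kappa\le4^{-m-1}$, the density of $F+R$ is at most $1/(2\sqrt{c_m})=2^m$. Hence
\[
\Pb\bigl[|F+R|\le\varepsilon\bigr]\le2^{m+1}\varepsilon,\qquad \varepsilon>0,\ R\in\W_{\le m-1}.
\]

\subsection{Chaoses of growing degree}
Let $\varphi$ be the standard Gaussian density.

\begin{corollary}
Let $F_n\in\W_{m_n}$ have variance $1$, fourth cumulant $\kappa_n$ and density $\rho_n$. If $\kappa_n^{1/m_n}\to0$, then $\|\rho_n^{(q)}-\varphi^{(q)}\|_\infty\to0$ for every $q\in\N$.
\end{corollary}

\begin{proof}
We drop the index $n$. In every degree, $d_{\mathrm{TV}}(F,\mathcal N(0,1))\le2\sqrt{\kappa/3}$ \cite[Thm.~5.2.6]{NP}. Thus $\Delta(t):=|\E\,\e^{\ii tF}-\e^{-t^2/2}|\le3\sqrt\kappa$. Let $p:=q+2$. For large $n$ we have $p\le c_m/\kappa$, so \eqref{eq:main} and \eqref{eq:mono} give $\Delta(t)\le2(1+c_mt^2/p)^{-p}$. Taking the geometric mean of the two bounds,
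\[
\|\rho^{(q)}-\varphi^{(q)}\|_\infty\le\int_\R|t|^q\Delta(t)\,dt\le C_q\,2^{m(q+1)}\kappa^{1/4}.
\]
The right-hand side tends to $0$.
\end{proof}

\subsection{Superconvergence in the non-central limit theorem}
Let $B$ be a fractional Brownian motion with Hurst index $H\in(1-\frac1{2m},1)$, and let $H_m$ be the $m$-th Hermite polynomial. The variable
\[
Z_n:=n^{m(1-H)-1}\sum_{k=0}^{n-1}H_m(B_{k+1}-B_k)
\]
has the law of $I_m(f_n)$, where $f_n$ converges in $L^2(\R^m)$ to a non-zero multiple of
\[
f(y):=\int_0^1\prod_{j=1}^m(s-y_j)_+^{\alpha-1}\,ds,\qquad\alpha:=H-\tfrac12;
\]
see \cite{Taqqu} and \cite[\S7.4]{NP}. The limit is the Hermite law, whose smoothness is due to Moldavskaya \cite{Mol}.

\begin{corollary}
The density of $Z_n$ converges to the Hermite density in $\mathscr C^q$, for every $q\in\N$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:super} and comment (b), it suffices to show that $f$ is not a sum of $K$ products, for any $K$. Take $L>2K$ non-zero, non-negative functions $\psi_i\in C_c^\infty(0,1)$ with disjoint supports. Set $u_i(y):=\mathbf 1_{[0,1]}(y)\int_0^y(y-s)^{-\alpha}\psi_i'(s)\,ds$. Abel's formula gives $\int(s-y)_+^{\alpha-1}u_i(y)\,dy=\frac{\pi}{\sin\pi\alpha}\psi_i(s)$ on $[0,1]$. Therefore
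\[
\Bigl\langle f,\Bigl(\sum_{i\le L}x_iu_i\Bigr)^{\otimes m}\Bigr\rangle=\sum_{i\le L}b_ix_i^m,\qquad b_i>0 .
\]
Suppose this form is a sum of $K$ products of forms of positive degree. The $2K$ factors have a common zero in $\C^L\setminus\{0\}$, and the gradient $(mb_ix_i^{m-1})_i$ vanishes there. This is impossible.
\end{proof}

\section{Prolegomena on Wiener chaoses}

\subsection{Notation and standard facts}
We take $\mathfrak H=\ell^2$, and identify tensors with multilinear forms. All norms of vectors, matrices and tensors are Euclidean (Hilbert--Schmidt) unless stated otherwise. We refer to \cite{NP} for the following facts. Polynomials in finitely many coordinates are dense in each chaos. On $\W_{\le m}$, all the $L^p$ norms with $1\le p<\infty$ are equivalent, and $\E\|\D^jG\|^2\le m^j\,\E G^2$. If $F\in\W_m$ has kernel $f$ and $R\in\W_{\le m-1}$, then $\D^m(F+R)=\sqrt{m!}\,f$. If moreover $\|f\|=1$, then by \cite[Lem.~5.2.4]{NP}
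\begin{equation}\label{eq:contractions}
\sum_{r=1}^{m-1}\binom mr^2\|f\otimes_rf\|^2\le\kappa,
\end{equation}
where $\otimes_r$ is the contraction of $r$ pairs of indices.

For $T\in\mathfrak H^{\otimes m}$ and independent standard Gaussian vectors $g_1,\dots,g_m$, put
\[
\Phi_T(t):=\E\,\e^{\ii tT(g_1,\dots,g_m)}=\E\exp\Bigl(-\frac{t^2}2\|T(g_1,\dots,g_{m-1},\cdot)\|^2\Bigr).
\]
This function is positive and non-increasing in $|t|$. It is continuous in $T$, because $\E\,T(g_1,\dots,g_m)^2=\|T\|^2$.

\subsection{Three Gaussian inequalities}
If $g$ is a standard Gaussian vector, $A$ a matrix and $b$ a vector, then
\begin{equation}\label{eq:anderson}
\E\,\e^{-\|Ag+b\|^2/2}\le\E\,\e^{-\|Ag\|^2/2}.
\end{equation}
Indeed, the left-hand side equals $\E\,\e^{\ii\langle\xi,b\rangle-\|A^{\mathsf T}\xi\|^2/2}$ with $\xi$ standard Gaussian. The analogous positivity over finite fields is exploited by Lovett \cite{Lovett}.

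The Carbery--Wright inequality \cite{CW} states that a non-zero real Gaussian polynomial $P$ of degree at most $D$ satisfies
\begin{equation}\label{eq:cw}
\Pb[|P|\le\varepsilon]\le C_D\bigl(\varepsilon/\E|P|\bigr)^{1/D},
\end{equation}
with $C_D$ independent of the number of variables.

Finally, let $U$ and $U'$ be standard Gaussian vectors that are jointly Gaussian, with cross-covariance of operator norm at most $s\le1$. Nelson's hypercontractivity theorem \cite{Nelson} gives, for Borel sets $A$ and $A'$,
\begin{equation}\label{eq:nelson}
\Pb[U\in A,\ U'\in A']\le\bigl(\Pb[U\in A]\,\Pb[U'\in A']\bigr)^{1/(1+s)}.
\end{equation}

\subsection{Weyl differencing}
The next lemma is a Gaussian version of Weyl's classical inequality; compare \cite{Birch}, and \cite{Gotze} in probability.

\begin{lemma}\label{le:weyl}
Let $F\in\W_m$ have kernel $f$, let $R\in\W_{\le m-1}$, and put $G:=F+R$. Then
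\[
\max\Bigl\{\bigl|\E\,\e^{\ii tG}\bigr|^{2^m},\ \bigl(\E\,\e^{-t^2\Gamma[G]/(2m)}\bigr)^{2^{m-1}}\Bigr\}\le\Phi_f\bigl((2/\e)^{m/2}t\bigr).
\]
\end{lemma}

\begin{proof}
By density, we may work on $\R^d$. Let $P$ be a polynomial of degree at most $k$, with $\D^kP=\sqrt{k!}\,T$. Write a standard Gaussian vector as $x=(x_1+\dots+x_k)/\sqrt k$, and let $x_j^0,x_j^1$ be independent copies of the $x_j$. Applying the Cauchy--Schwarz inequality once for each $j$,
\[
\bigl|\E\,\e^{\ii tP(x)}\bigr|^{2^k}\le\E\exp\Bigl(\ii t\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}P\Bigl(\frac{x_1^{\omega_1}+\dots+x_k^{\omega_k}}{\sqrt k}\Bigr)\Bigr).
\]
The alternating sum is a $k$-fold finite difference, and equals $k^{-k/2}\sqrt{k!}\,T(x_1^0-x_1^1,\dots,x_k^0-x_k^1)$. So the right-hand side is $\E\,\e^{\ii\lambda_ktT(g_1,\dots,g_k)}$, where $\lambda_k^2:=2^kk!/k^k\ge(2/\e)^k$.

The choice $P=G$, $k=m$ gives the first bound. For the second, take an independent standard Gaussian vector $y$, and put $P_y(x):=\langle\nabla G(x),y\rangle/\sqrt m$. Then $\E\,\e^{-t^2\Gamma[G]/(2m)}=\E\,\e^{\ii tP_y(x)}$. Apply the above for fixed $y$, with $k=m-1$ and $T=f(\cdot,\dots,\cdot,y)$, and then Jensen's inequality in $y$. This gives the bound $\Phi_f(\lambda_{m-1}t)$, and we conclude by monotonicity of $\Phi_f$.
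\end{proof}

\section{Decoupled chaoses}

Let $T$ be an $m$-linear form on $\R^d$ with $\|T\|=1$. For $1\le j\le m-1$, define the non-negative symmetric random matrix $A_j$ by
\[
\langle x,A_jx\rangle=\|T(g_1,\dots,g_{j-1},x,\cdot,\dots,\cdot)\|^2,
\]
and put $w_j:=\E\|A_j\|^2$. The following estimate is the core of Theorems \ref{th:fourier} and \ref{th:moments}. As in the proof of Janson's inequality \cite{Janson}, we bound the logarithmic derivative of a Laplace transform by means of a correlation inequality.

\begin{proposition}\label{pr:core}
If $\sqrt\beta\ge\sum_{j=1}^{m-1}\sqrt{w_j}$, then $\Phi_T(t)\le(1+\beta t^2/2)^{-1/(2\beta)}$ for all $t$.
\end{proposition}

\begin{proof}
Let $V_j:=\|T(g_1,\dots,g_j,\cdot,\dots,\cdot)\|^2$ and $V:=V_{m-1}$. Then
\[
V_0=1,\qquad V_j=\langle g_j,A_jg_j\rangle,\qquad V_{j-1}=\tr A_j .
\]
Fix $s\ge0$. Let $\mu$ be the probability measure with density proportional to $\e^{-sV/2}$ with respect to the law of $(g_1,\dots,g_{m-1})$, and let $u=u(s):=\E_\mu V$.

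\emph{Conditional laws.} For each $j$ we can write $V=\langle g_j,B_jg_j\rangle$, where $B_j\ge0$ depends only on $(g_i)_{i\ne j}$. Under $\mu$, given these vectors, $g_j$ is centred Gaussian with covariance $\Sigma_j:=(I+sB_j)^{-1}$. The matrix $\Theta_j:=I-\Sigma_j=sB_j\Sigma_j$ satisfies $0\le\Theta_j\le I$. Hence
\begin{equation}\label{eq:theta}
\E_\mu\|\Theta_j\|^2\le\E_\mu\tr\Theta_j=s\,\E_\mu\langle g_j,B_jg_j\rangle=su .
\end{equation}

\emph{Convex domination.} Let $W(g_1,\dots,g_{m-1})$ be a polynomial that is convex in each $g_i$ separately. Since $\Sigma_1\le I$, a standard Gaussian vector is the sum of an $\mathcal N(0,\Sigma_1)$ vector and an independent centred one. Conditioning on $(g_i)_{i\ne1}$, Jensen's inequality gives $\E_\mu W\le\E_\mu W_1$, where $W_1$ is the standard Gaussian average of $W$ in its first variable. The function $W_1$ is again separately convex. Repeating the argument in each variable yields $\E_\mu W\le\E W$.

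Now $\|A_j\|^2$ is the fourth power of the Schatten $4$-norm of the linear map $x\mapsto T(g_1,\dots,g_{j-1},x,\cdot,\dots,\cdot)$. This map is linear in each of $g_1,\dots,g_{j-1}$. So $\|A_j\|^2$ is separately convex, and
\begin{equation}\label{eq:dom}
\E_\mu\|A_j\|^2\le w_j .
\end{equation}

\emph{Telescoping.} As $A_j$ does not depend on $g_j$, we have $\E_\mu V_j=\E_\mu\tr(A_j\Sigma_j)$. By the Cauchy--Schwarz inequality, \eqref{eq:theta} and \eqref{eq:dom},
\[
0\le\E_\mu V_{j-1}-\E_\mu V_j=\E_\mu\tr(A_j\Theta_j)\le\sqrt{w_j\,su}.
\]
Summing over $j$ gives $0\le1-u\le\sqrt{\beta su}$. Thus $1-2u\le(1-u)^2\le\beta su$, that is, $u\ge1/(2+\beta s)$. Finally,
\[
-\log\Phi_T(t)=\frac12\int_0^{t^2}u(s)\,ds\ge\frac1{2\beta}\log\Bigl(1+\frac{\beta t^2}2\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:wick}
If $T=f$ is the kernel of $F\in\W_m$ with $\E F^2=1$, then $w_j\le(m-1)\kappa$ for all $j$.
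\end{lemma}

\begin{proof}
Expand $\E\|A_j\|^2$ by Wick's formula. Each term is a complete contraction of four copies of $f$ in which, slot by slot, the four indices are paired as $12|34$, $13|24$ or $14|23$. The slots after $j$ have type $12|34$, slot $j$ has type $13|24$, and each choice of types for the slots before $j$ occurs once.

Consider a term with $a$ slots of type $12|34$ and $b$ slots of type $13|24$. Then $1\le a,b\le m-1$. Summing first over the $a$ slots shows that the term is the scalar product of $f\otimes_af$ with a copy of itself with permuted indices. It is therefore at most $\|f\otimes_af\|^2$. In the same way it is at most $\|f\otimes_bf\|^2$, hence at most $\|f\otimes_af\|\,\|f\otimes_bf\|$. There are at most $\binom ma\binom mb$ such terms. By the Cauchy--Schwarz inequality and \eqref{eq:contractions},
\[
w_j\le\Bigl(\sum_{r=1}^{m-1}\binom mr\|f\otimes_rf\|\Bigr)^2\le(m-1)\kappa .\qedhere
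\]
\end{proof}

\begin{remark}
The exponential dependence on $m$ comes only from Lemma \ref{le:weyl}. Suppose that $F=T(g_1,\dots,g_m)$ is already decoupled. Then $(V_j)$ is a martingale and $\kappa=3\operatorname{Var}V=6\sum_jw_j$. So Proposition \ref{pr:core} applies to $F$ itself, with $\beta=(m-1)\kappa/6$.
\end{remark}

\section{Proof of the fourth cumulant estimates}

\begin{proof}[Proof of Theorems \ref{th:fourier} and \ref{th:moments}]
Put $G:=F+R$. We claim that
\begin{equation}\label{eq:both}
\max\Bigl\{\bigl|\E\,\e^{\ii tG}\bigr|,\ \E\,\e^{-t^2\Gamma[G]/(2m)}\Bigr\}\le(1+\kappa t^2)^{-c_m/\kappa}.
\end{equation}
Both sides are continuous in $(F,R)$, so we may assume that $F$ and $R$ depend on finitely many coordinates. By Lemma \ref{le:wick}, Proposition \ref{pr:core} applies with $\beta=(m-1)^3\kappa$. By Lemma \ref{le:weyl}, the left-hand side of \eqref{eq:both} is then at most
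\[
\bigl(1+\tfrac12(2/\e)^m\beta t^2\bigr)^{-1/(2^{m+1}\beta)}.
\]
Since $\log(1+\lambda x)\ge\min(1,\lambda)\log(1+x)$, this is at most $(1+\kappa t^2)^{-c/\kappa}$, where
\[
c=\min\Bigl\{\frac1{2^{m+1}(m-1)^3},\ \frac{\e^{-m}}4\Bigr\}.
\]
As $(m-1)^3\le2^{m+1}$ for every integer $m\ge2$, we have $c\ge c_m$. This proves \eqref{eq:both}, and hence \eqref{eq:main}. The statement on the density follows by Fourier inversion from \eqref{eq:mono} with $p=(q+2)/2$.

For Theorem \ref{th:moments}, use \eqref{eq:both} and \eqref{eq:mono} with $p=2q$:
\begin{align*}
\E\bigl[(\Gamma[G]/m)^{-q}\bigr]&=\frac1{2^q(q-1)!}\int_0^\infty s^{q-1}\,\E\,\e^{-s\Gamma[G]/(2m)}\,ds\\
&\le\frac1{2^q(q-1)!}\int_0^\infty s^{q-1}\Bigl(1+\frac{c_ms}{2q}\Bigr)^{-2q}ds
=\Bigl(\frac q{c_m}\Bigr)^q\frac{(q-1)!}{(2q-1)!}\le c_m^{-q}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Let $L:=3^{m-1}$ and $Z:=L^{-1/2}\sum_{l\le L}\prod_{i\le m-1}N_{l,i}$, with independent standard Gaussian factors. Then $Z\in\W_{m-1}$, $\E Z^2=1$ and $\E Z^4=3+(3^{m-1}-3)/L\in[3,4]$. Given the $N_{l,i}$ with $i\ge2$, the variable $Z$ is centred Gaussian, with a variance $Y$ such that $\E Y=1$. Let $N$ be a further independent standard Gaussian variable. By Jensen's inequality,
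\[
\E\,\e^{\ii tNZ}=\E(1+t^2Y)^{-1/2}\ge(1+t^2)^{-1/2}.
\]
Let $F$ be the normalized sum of $n$ independent copies of $NZ$. Then $\kappa=(3\E Z^4-3)/n\in[6/n,9/n]$, and the lower bound on $\E\,\e^{\ii tF}$ follows.

Suppose that the density $\rho$ of $F$ is in $\mathscr C^n$, and let $q\in\{n-1,n\}$ be even. For every $\varepsilon>0$, Fourier inversion gives $\int t^q\e^{-\varepsilon t^2}\,\E\,\e^{\ii tF}\,dt\le2\pi\|\rho^{(q)}\|_\infty$. But the lower bound shows that this integral diverges as $\varepsilon\to0$.
\end{proof}

\section{Proof of the strength theorem}

\subsection{Setup}
Fix an integer $N\ge1$, and let $\T$ be the space of $m$-linear forms on $\C^N$. The \emph{geometric rank} \cite{KMZ} of $S\in\T$ is
\[
\GR(S):=\codim Z(S),\qquad Z(S):=\{a\in(\C^N)^{m-1}:S(a,\cdot)=0\}.
\]
Since $Z(S)$ is a cone, semicontinuity of the fibre dimension for projective morphisms shows that $\{S:\GR(S)\le r\}$ is Zariski closed.

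Let $T$ be a real $m$-linear form on $\R^d$. Let $X=(X_1,\dots,X_m)$ consist of independent $d\times N$ matrices with independent standard Gaussian entries. The \emph{compression} of $T$ is the real random form
\[
(T\circ X)(a_1,\dots,a_m):=T(X_1a_1,\dots,X_ma_m).
\]
It is a polynomial of degree $m$ in $X$ with values in $\T$, and $\E\|T\circ X\|^2=N^m\|T\|^2$ whatever $d$ is.

\subsection{Large geometric rank gives Fourier decay}

\begin{lemma}\label{le:local}
Let $k\ge1$ be an integer and $0<\theta<k$. Let $S_0$ be a real $m$-linear form on $\R^N$ with $\GR(S_0)\ge(m-1)k$. There is $C$ such that $\Phi_S(t)\le C|t|^{-\theta}$ for all $t$ and all real $S$ in a neighbourhood of $S_0$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=2$, then $\GR$ is the rank, and $\Phi_S(t)=\prod_i(1+t^2\sigma_i^2)^{-1/2}$, where the $\sigma_i$ are the singular values of $S$. The claim follows from their continuity.

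Let $m\ge3$, and write $S^a:=S(a,\cdot,\dots,\cdot)$. The set $W:=\{a\in\C^N:\GR(S_0^a)<(m-2)k\}$ is an algebraic cone. The variety $Z(S_0)$ contains $\{a\}\times Z(S_0^a)$ for every $a\in W$. Hence $\GR(S_0)<\codim W+(m-2)k$, and so $\codim W>k$. A generic $k$-dimensional subspace therefore meets $W$ only at $0$. Real subspaces are Zariski dense in the Grassmannian, so some real $k$-dimensional subspace $E\subset\R^N$ has this property.

By the induction hypothesis and compactness, $\Phi_{S^a}(t)\le C|t|^{-\theta}$ for all unit vectors $a\in E$ and all $S$ near $S_0$. By \eqref{eq:anderson}, replacing $g_1$ by its projection $g_E$ on $E$ can only increase $\Phi_S$. Thus
\[
\Phi_S(t)\le\E\,\Phi_{S^{g_E}}(t)\le C|t|^{-\theta}\,\E\|g_E\|^{-\theta}.
\]
The last expectation is finite, because $\theta<k$.
\end{proof}

The next lemma passes from the compression back to the form. An exceptional event of fixed probability has to be discarded while we estimate an arbitrarily small probability. We achieve this by making the two events very weakly correlated.

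\begin{lemma}\label{le:transfer}
Let $0<\theta'<\theta$. Suppose that, with probability at least $99/100$, we have $\Phi_{T\circ X}(t)\le C_0|t|^{-\theta}$ for all $t$. Then $\Phi_T(t)\le C|t|^{-\theta'}$ for all $t$, where $C$ depends only on $m$, $N$, $C_0$, $\theta$ and $\theta'$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the exceptional event, which depends only on $X$. Let $g=(g_1,\dots,g_{m-1})$ be standard Gaussian and independent of $X$. Fix $\varepsilon>0$, and put
\[
p:=\Pb\bigl[\|T(g,\cdot)\|\le\varepsilon\bigr]>0,\qquad s:=1/\log(\e/p).
\]
Then $0<s\le1$ and $p^{-s}\le\e$. For $a=(a_1,\dots,a_{m-1})\in(\R^N)^{m-1}$, define
\[
Q(a):=T(g_1+sX_1a_1,\dots,g_{m-1}+sX_{m-1}a_{m-1},X_m\,\cdot)\in\R^N .
\]

First fix $a$ with $\|a_j\|\le1$ for all $j$. The vectors $\tilde g_j:=(g_j+sX_ja_j)/(1+s^2\|a_j\|^2)^{1/2}$ form a standard Gaussian vector $\tilde g$. Its cross-covariance with $X$ has operator norm at most $s$. The event $\mathcal A:=\{\|T(\tilde g,\cdot)\|\le\varepsilon\}$ has probability $p$, so \eqref{eq:nelson} gives
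\[
\Pb[\mathcal A\cap\mathcal B]\le(p/100)^{1/(1+s)}\le p^{1-s}/10\le\e p/10 .
\]
The matrix $X_m$ is independent of $\tilde g$, so the conditional mean of $\|T(\tilde g,X_m\,\cdot)\|^2$ given $\tilde g$ is $N\|T(\tilde g,\cdot)\|^2$. By Markov's inequality, the part of $\mathcal A$ on which $\|T(\tilde g,X_m\,\cdot)\|>2\sqrt N\varepsilon$ has probability at most $p/4$. With $M:=2^{(m+1)/2}\sqrt N$, we obtain
\[
\Pb\bigl[\mathcal B^c,\ \|Q(a)\|\le M\varepsilon\bigr]\ge p/3 .
\]

Now let $a$ be standard Gaussian, independent of $(g,X)$. Integrating the last bound, we find $c=c_{m,N}>0$ such that
\[
cp\le\E\Bigl[\mathbf 1_{\mathcal B^c}\exp\Bigl(-\frac{\|Q(a)\|^2}{2M^2\varepsilon^2}\Bigr)\Bigr].
\]
For fixed $(g,X)$, the map $Q$ is affine in each $a_j$. By \eqref{eq:anderson}, the expectation in $a$ can only increase when we replace $g_1,\dots,g_{m-1}$ by $0$, one after the other. It is therefore at most $\Phi_{T\circ X}(s^{m-1}/(M\varepsilon))$. This proves
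\[
p\le C\varepsilon^\theta\bigl(\log(\e/p)\bigr)^{(m-1)\theta}.
\]
The logarithmic factor is at most $Cp^{1-\theta/\theta'}$, and so $p\le C\varepsilon^{\theta'}$. We conclude with
\[
\Phi_T(t)=\int_0^\infty\Pb\bigl[\|T(g,\cdot)\|\le x/|t|\bigr]\,x\e^{-x^2/2}\,dx .\qedhere
\]
\end{proof}

\subsection{Small geometric rank gives small strength}
We first prove a local identity. The idea of working at a smooth point of the zero set comes from \cite{Schmidt,AKZ,CM}.

\begin{lemma}\label{le:identity}
Let $Y\subset\T$ be an irreducible algebraic variety, whose ideal is generated by polynomials $\Psi_1,\dots,\Psi_L$. Suppose that $\GR\le r$ on $Y$, with $r<N$. There is a proper algebraic subset $Y'\subsetneq Y$ with the following property. For every $S_0\in Y\setminus Y'$, there are non-zero vectors $a_1,\dots,a_m\in\C^N$ and functions $\alpha_i,\beta_i,\psi_l$, holomorphic near $S_0$ in $\T$, such that $\alpha_i(S_0)=\beta_i(S_0)=0$ and
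\begin{equation}\label{eq:identity}
S(a_1,\dots,a_m)=\sum_{i=1}^r\alpha_i(S)\beta_i(S)+\sum_{l=1}^L\psi_l(S)\Psi_l(S)
\end{equation}
for all $S\in\T$ near $S_0$.
\end{lemma}

\begin{proof}
Let $Y_{\mathrm{reg}}$ be the smooth locus of $Y$. Consider
\[
\mathcal M:=Y_{\mathrm{reg}}\times(\C^N\setminus\{0\})^{m-1},\qquad\mathcal Z:=\{(S,a)\in\mathcal M:S(a,\cdot)=0\}.
\]
Each set $\{a_j=0\}$ has codimension $N>r$. So every fibre of $\mathcal Z\to Y_{\mathrm{reg}}$ is non-empty, of codimension at most $r$. Hence some irreducible component $\mathcal Z'$ of $\mathcal Z$ dominates $Y$ and has codimension $r'\le r$ in $\mathcal M$. By Chevalley's theorem, the projection of the smooth locus of $\mathcal Z'$ contains a non-empty Zariski open set $Y\setminus Y'$.

Let $S_0\in Y\setminus Y'$, and choose a smooth point $(S_0,a^0)$ of $\mathcal Z'$, with $a^0=(a_1,\dots,a_{m-1})$. Near this point $\mathcal Z'=\{y_1=\dots=y_{r'}=0\}$, where the $y_i$ are part of a holomorphic coordinate system on $\mathcal M$. The map $(S,a)\mapsto S(a,\cdot)$ vanishes on $\mathcal Z'$. So it equals $\sum_{i\le r'}y_iB_i$, for holomorphic maps $B_i$ with values in $(\C^N)^*$. Since $r'<N$, some $a_m\ne0$ is annihilated by all the $B_i(S_0,a^0)$. Put
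\[
\alpha_i(S):=y_i(S,a^0),\qquad\beta_i(S):=B_i(S,a^0)(a_m),
\]
and $\alpha_i=\beta_i=0$ for $r'<i\le r$. These functions vanish at $S_0$. Extend them holomorphically from the submanifold $Y_{\mathrm{reg}}$ to a neighbourhood of $S_0$ in $\T$. Then $S(a_1,\dots,a_m)-\sum_i\alpha_i(S)\beta_i(S)$ vanishes on $Y$ near $S_0$. By the Jacobian criterion, at a smooth point the $\Psi_l$ generate the ideal of holomorphic germs vanishing on $Y$. This gives \eqref{eq:identity}.
\end{proof}

We now differentiate \eqref{eq:identity} along the compression. Differentiating the equations satisfied by the restrictions of a tensor is a known way to bound its strength \cite{BDE}. Here the equations hold only in the limit, and we must keep the norms under control.

\begin{proposition}\label{pr:structure}
Let $(f_n)$ be a bounded sequence of real symmetric $m$-linear forms on spaces $\R^{d_n}$. Suppose that $S_n:=f_n\circ X$ converges in law to $S_\infty$, and that $\Pb[\GR(S_\infty)\le r]>0$ for some $r<N$. Then $(f_n)$ has strength at most $2^{m+1}r$.
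\end{proposition}

\begin{proof}
\emph{A zero-one law.} Let $\Psi$ be a complex polynomial on $\T$ with $p:=\Pb[\Psi(S_\infty)=0]>0$. For every $\varepsilon>0$, the portmanteau theorem gives $\liminf_n\Pb[|\Psi(S_n)|^2<\varepsilon]\ge p$. The Gaussian polynomial $|\Psi(S_n)|^2$ has degree at most some $D$ independent of $n$. By \eqref{eq:cw}, $\limsup_n\E|\Psi(S_n)|^2\le(C_D/p)^D\varepsilon$. Therefore
\begin{equation}\label{eq:zeroone}
\Psi(S_n)\to0\ \text{in }L^2,\qquad\text{and}\qquad\Psi(S_\infty)=0\ \text{almost surely}.
\end{equation}
It follows that the polynomials vanishing almost surely at $S_\infty$ form a prime ideal. Let $\Psi_1,\dots,\Psi_L$ generate it, and let $Y$ be its zero set. Then $Y$ is irreducible. By \eqref{eq:zeroone}, every algebraic set that contains $S_\infty$ with positive probability contains $Y$. In particular $\GR\le r$ on $Y$. Let $Y'$ be given by Lemma \ref{le:identity}. Then $\Pb[S_\infty\in Y']=0$.

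\emph{Choice of a base point.} Choose a compact set $\mathcal K\subset\T\setminus Y'$ whose interior contains $S_\infty$ with positive probability. Then $\liminf_n\Pb[S_n\in\mathcal K]>0$. Consider derivatives with respect to $X$, of orders $0,\dots,m$, in Hilbert--Schmidt norm. Since the degrees are bounded, the derivatives of $S_n$ are bounded in $L^2$, and by \eqref{eq:zeroone} those of $\Psi_l(S_n)$ tend to $0$ in $L^2$. By Markov's inequality, for large $n$ there are deterministic points $X^{(n)}$ such that:
\begin{enumerate}
\item[(i)] $S_n(X^{(n)})\in\mathcal K$;
\item[(ii)] these derivatives of $S_n$ at $X^{(n)}$ are bounded uniformly in $n$;
\item[(iii)] these derivatives of each $\Psi_l(S_n)$ at $X^{(n)}$ tend to $0$.
\end{enumerate}
Along a subsequence, $S_n(X^{(n)})\to S_0$. By (i) and (iii), $S_0\in Y\setminus Y'$. So \eqref{eq:identity} holds near $S_0$.

\emph{Differentiation.} For each $j$, choose an index $i_j$ such that the coordinate $\tau_j:=a_{j,i_j}$ is not zero. Given $h_j\in\R^{d_n}$, add $h_j$ to the column $i_j$ of $X^{(n)}_j$, and let $S_n(h)$ be the resulting compression of $f_n$. Then
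\[
S_n(h)(a_1,\dots,a_m)=f_n\bigl(X_1^{(n)}a_1+\tau_1h_1,\dots,X_m^{(n)}a_m+\tau_mh_m\bigr).
\]
For $I\subset\{1,\dots,m\}$, let $\partial_I$ be the derivative at $h=0$, taken once in each $h_j$ with $j\in I$. It is a tensor occupying the slots in $I$. For large $n$ and small $h$, we may substitute $S=S_n(h)$ in \eqref{eq:identity}. With $\tau:=\prod_j\tau_j\ne0$, Leibniz's rule gives
\[
\tau f_n=\sum_{i=1}^r\sum_I\partial_I\alpha_i(S_n)\otimes\partial_{I^c}\beta_i(S_n)+\sum_{l=1}^L\sum_I\partial_I\psi_l(S_n)\otimes\partial_{I^c}\Psi_l(S_n).
\]
By the chain rule, each of $\partial_I\alpha_i(S_n)$, $\partial_I\beta_i(S_n)$ and $\partial_I\psi_l(S_n)$ is a sum of a bounded number of tensor products of derivatives of entries of $S_n$, with bounded coefficients. By (ii), their norms are bounded uniformly in $n$. By (iii), the second double sum tends to $0$. In the first, the terms with $I=\emptyset$ or $I^c=\emptyset$ tend to $0$, because $\alpha_i(S_0)=\beta_i(S_0)=0$.

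There remain at most $2^mr$ products of bounded complex tensors of positive orders. Divide by $\tau$ and take real parts, which at most doubles the number of products. Symmetrization is a contraction and fixes $f_n$. Applying it yields \eqref{eq:strength} with at most $2^{m+1}r$ terms.
\end{proof}

\subsection{Proof of Theorem \ref{th:strength}}

\begin{proof}[Proof of the lower bounds]
Let $k\ge1$ be an integer with $m2^{m+1}k\le K$, and let $0<\theta'<\theta<k$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{n\to\infty}\ \sup_t|t|^{\theta'}\Phi_{f_n}(t)<\infty .
\end{equation}
Otherwise, along a subsequence, $|t_n|^{\theta'}\Phi_{f_n}(t_n)\to\infty$ for some $t_n$. Truncate each $f_n$ to finitely many coordinates, changing it by $o(1)$ and keeping this divergence. Put $N:=(m-1)k$. The compressions $S_n=f_n\circ X$ are bounded in $L^2$, so after a further extraction they converge in law to some $S_\infty$. None of these operations lowers the strength.

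Since $2^{m+1}(N-1)<K$, Proposition \ref{pr:structure} with $r=N-1$ shows that $S_\infty$ lies almost surely in the open set of real forms with $\GR\ge(m-1)k$. Choose a compact subset of this open set whose interior contains $S_\infty$ with probability greater than $99/100$. For large $n$, it contains $S_n$ with probability at least $99/100$. By Lemma \ref{le:local}, $\Phi_S(t)\le C_0|t|^{-\theta}$ uniformly on this compact set. Lemma \ref{le:transfer} then bounds $|t_n|^{\theta'}\Phi_{f_n}(t_n)$, a contradiction.

By \eqref{eq:claim} and Lemma \ref{le:weyl}, for large $n$, all $R$, all $t$ and all $s>0$,
\[
\bigl|\E\,\e^{\ii t(F_n+R)}\bigr|\le C|t|^{-\theta'/2^m},\qquad\E\,\e^{-s\Gamma[F_n+R]}\le Cs^{-\theta'/2^m}.
\]
The second estimate bounds the negative moments of every order less than $\theta'/2^m$. Letting $\theta'\uparrow k$ gives $\theta_*,q_*\ge k/2^m$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
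If $K=0$, a subsequence of $(F_n)$ tends to $0$ in $L^2$, and $\theta_*=q_*=0$. Let $1\le K<\infty$, and work along a subsequence satisfying \eqref{eq:strength}. Let $A_n$ and $B_n$ be the random vectors in $\R^K$ whose coordinates are the multiple integrals of $g_{i,n}/\sqrt{m!}$ and of $h_{i,n}$. They are bounded in $L^2$, so we may assume that $(A_n,B_n)\to(A,B)$ in law. By the product formula, for all $a,b\in\R^K$ there is $R_{n,a,b}\in\W_{\le m-1}$ such that
\[
G_{n,a,b}:=F_n+R_{n,a,b}=\langle A_n-a,B_n-b\rangle+E_n .
\]
Here $E_n\in\W_m$ does not depend on $(a,b)$, and tends to $0$ in $L^2$.

Let $\theta$ belong to the set defining $\theta_*$. Letting $n\to\infty$ gives $|\E\,\e^{\ii t\langle A-a,B-b\rangle}|\le Ct^{-\theta}$ for all $a$, $b$ and $t>0$. Take $(a,b)$ standard Gaussian and independent of $(A,B)$, and let $\varphi_K$ be the standard Gaussian density on $\R^K$. Integrating in $b$ and substituting $z=t(A-a)$,
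\[
t^K\,\E\,\e^{\ii t\langle A-a,B-b\rangle}=\E\int_{\R^K}\varphi_K(A-z/t)\,\e^{\ii\langle z,B\rangle-\|z\|^2/2}\,dz\xrightarrow[t\to\infty]{}\E\,\e^{-(\|A\|^2+\|B\|^2)/2}>0 .
\]
Hence $\theta\le K$.

Next, there are a constant $C$ and numbers $\eta_n\to0$ such that, with probability at least $1/2$, the norms of $(A_n,B_n)$ and $\D(A_n,B_n)$ are at most $C$, and $\|\D E_n\|\le\eta_n$. On this event, $\|\D G_{n,a,b}\|\le C\|(A_n-a,B_n-b)\|+\eta_n$. Averaging again over Gaussian $(a,b)$,
\[
\sup_{a,b}\E\bigl[\Gamma[G_{n,a,b}]^{-q}\bigr]\ge c\int_{z\in\R^{2K},\ \|z\|\le1}(C\|z\|+\eta_n)^{-2q}\,dz .
\]
For $q\ge K$ this tends to infinity. Hence $q_*\le K$.
\end{proof}

\section{Multivariate random variables}

We discretize the sphere, as in \cite{HMP}.

\begin{proof}[Proof of Theorem \ref{th:vector}]
Let $\lambda:=\inf_{\|a\|=1}\|\D(a\cdot\vec F)\|$, so that $\det\Gamma(\vec F)\ge\lambda^{2d}$. Put $p:=(6m+2)dq$, and let $0<\eta<1/(3\sqrt m)$. Below, $C$ depends only on $m$, $d$ and $q$. By the equivalence of norms, the event $\mathcal E:=\{\|\D\vec F\|\le1/\eta\}$ fails with probability at most $C\eta^p$.

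Fix a unit vector $a$. Write $a=a_1+\dots+a_m$, where $a_j$ is supported on the coordinates of degree $j$. Let $j$ be the largest index with $\|a_j\|\ge\eta^{2j-2}/\sqrt m$; such an index exists since $\|a\|=1$. Then $\|a_{j+1}+\dots+a_m\|\le\eta^{2j}$. Put $G:=(a_1+\dots+a_j)\cdot\vec F/\|a_j\|$. On $\mathcal E$,
\[
\|\D(a\cdot\vec F)\|\le2\eta^{2m}\quad\Longrightarrow\quad\|\D G\|\le3\eta^{2j-1}/\|a_j\|\le3\sqrt m\,\eta .
\]
If $j=1$, the conclusion is impossible, since $\|\D G\|=1$. If $j\ge2$, it has probability at most $C\eta^p$, by Theorem \ref{th:moments} in degree $j$ with the exponent $p/2$.

Take an $\eta^{2m+1}$-net of the unit sphere with at most $C\eta^{-(2m+1)d}$ points. On $\mathcal E\cap\{\lambda\le\eta^{2m}\}$, some point $a$ of the net satisfies $\|\D(a\cdot\vec F)\|\le2\eta^{2m}$. Therefore
\[
\Pb[\lambda\le\eta^{2m}]\le C\eta^{p-(2m+1)d}\le C\eta^{(4m+1)dq}.
\]
Since $(4m+1)dq/(2m)>2dq$, we obtain $\E\lambda^{-2dq}\le C$.
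\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan and T. Ziegler, On the Schmidt and analytic ranks for trilinear forms, arXiv:2102.03659.

\bibitem{BL} B. Baily and A. Lampert, Strength is bounded linearly by Birch rank, arXiv:2410.00248.

\bibitem{BDE} A. Bik, J. Draisma and R. H. Eggermont, Polynomials and tensors of bounded strength, \emph{Commun. Contemp. Math.} 21 (2019).

\bibitem{Birch} B. J. Birch, Forms in many variables, \emph{Proc. Roy. Soc. London Ser. A} 265 (1962).

\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu, Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors, arXiv:2609.07066.

\bibitem{CY} Q. Chen and K. Ye, Geometry of multilinear varieties over infinite fields and its applications, arXiv:2605.04859.

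\bibitem{CM} A. Cohen and G. Moshkovitz, Partition and analytic rank are equivalent over large fields, \emph{Duke Math. J.} 172 (2023).

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati, Optimal local central limit theorems on Wiener chaos, arXiv:2511.21496.

\bibitem{Gotze} F. G\"otze, Asymptotic expansions for bivariate von Mises functionals, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).

\bibitem{HMP} R. Herry, D. Malicet and G. Poly, Superconvergence phenomenon in Wiener chaoses, \emph{Ann. Probab.} 52 (2024); arXiv:2303.02628.

\bibitem{HMP2} R. Herry, D. Malicet and G. Poly, Limit distributions for polynomials with independent and identically distributed entries, arXiv:2412.06749.

\bibitem{Janson} S. Janson, Poisson approximation for large deviations, \emph{Random Structures Algorithms} 1 (1990).

\bibitem{Jones} C. Jones, Regularity lemma for Gaussian polynomials, arXiv:2610.16180.

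\bibitem{KMZ} S. Kopparty, G. Moshkovitz and J. Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, \emph{Discrete Anal.} (2023).

\bibitem{Lovett} S. Lovett, The analytic rank of tensors and its applications, \emph{Discrete Anal.} (2019).

\bibitem{Mol} E. Moldavskaya, Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals, arXiv:2609.13320.

\bibitem{Nelson} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{Poly} G. Poly, Regularization along central convergence on second and third Wiener chaoses, arXiv:1905.02784.

\bibitem{Schmidt} W. M. Schmidt, The density of integer points on homogeneous varieties, \emph{Acta Math.} 154 (1985).

\bibitem{Taqqu} M. S. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).

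\end{thebibliography}

\end{document}
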